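\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent{\rm (#1)}\ }
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\Omb{\overline{\Omega}}
\def\Pb{\overline{\mathbb{P}}}
\def\Pcb{\overline{\mathcal{P}}}
\def\Fcb{\overline{\mathcal{F}}}
\def\Fbb{\overline{\mathbb{F}}}
\def\Rc{\mathcal{R}}
\def\Kc{\mathcal{K}}
\def\Uc{\mathcal{U}}

\title{On the Monge solution of the optimal Skorokhod\\ embedding problem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
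\maketitle

\begin{abstract}
We study the optimal Skorokhod embedding problem in $\R^d$, $d\ge2$, for a reward depending on the initial and terminal positions. The initial law is absolutely continuous, and the target law is arbitrary up to a moment condition. We prove that the optimal embedding is unique and is the hitting time of a barrier, apart from the mass stopped at time zero, under a second order condition which allows the twist condition to fail. For $d\ge4$, this solves the minimization of $\E|B_0-B_T|^\alpha$ for all $\alpha\in(0,2)$, and its maximization for all $\alpha\in(0,1]\cup(2,\infty)$. For $\alpha=1$, both problems are solved in every dimension $d\geq 2$. The proof combines a quantitative stop-go inequality, a capacity estimate along a minimizing sequence of the dual problem, and the optional cross-section theorem.
\end{abstract}

\section{Introduction}

Given two probability measures $\mu$ and $\nu$ on $\R^d$, the Skorokhod embedding problem (SEP) asks for a stopping time $T$ such that a Brownian motion $B$ with initial law $\mu$ satisfies $B_T\sim\nu$. The optimal SEP looks for the embeddings which maximize an expected reward. Beiglb\"ock, Cox \& Huesmann \cite{BCH} proved that its optimizers obey a monotonicity principle, and Guo, Tan \& Touzi \cite{GTT} derived this principle from duality. To ensure existence, both works let $T$ depend on extra randomness, whereas classical optimal embeddings such as Root's \cite{Root} are hitting times. Deciding when the optimizer is unique and is a hitting time is the counterpart of the Monge problem, solved in classical optimal transport by Brenier \cite{Brenier} and Gangbo \& McCann \cite{GM}.

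We consider rewards of the form $\xi(B_0,B_T)$. On the line this is the martingale transport problem, for which the above question was studied in \cite{BJ,HT,HK,HN}. For $d\ge2$, Ghoussoub, Kim \& Palmer \cite{GKP} gave a positive answer under a first order hypothesis, the \emph{stochastic twist condition}, together with assumptions ensuring that the dual problem is attained; see also \cite{GKP2}. In particular, they solved the minimization of $\E|B_0-B_T|$ for compactly supported marginals with continuous densities. Ghoussoub, Kim \& Lim \cite{GKL} treated the power costs $|x-y|^\alpha$, $0<\alpha\ne2$, for $d\ge3$ and a class of radially symmetric marginals. They point out that the problem is open without symmetry.

Our main result shows that the twist condition is not needed in dimension $d\ge2$. It suffices that the gain from continuing, as a function of the starting point, have \emph{two} strictly convex directions at its critical points. The reason is that Brownian motion does not hit sets of codimension two, and we show that one direction is not enough. We need no regularity of $\nu$, no compact support, no continuity of the density of $\mu$, and no dual optimizer, so the result is also new in the twisted case. To our knowledge, it is the first theorem of this type for $d\ge 2$ that relies neither on a twist condition nor on symmetry.

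As an application, we answer the question of \cite{GKL} for the power costs listed in Theorem \ref{Th:power}. We do not settle all of them. The maximization for $1<\alpha<2$, the minimization for $\alpha>2$, and some cases in dimensions two and three remain open.

The problem and the results are stated in Section \ref{sec:results}, and Section \ref{sec:proof} contains the proofs.

\section{Monge solution of the optimal Skorokhod embedding problem}
\label{sec:results}

\subsection{Preliminaries}

Throughout, $d\ge2$ and $p\ge2$ are fixed, and $w(y):=(1+|y|^2)^{p/2}$. We write $\rho(\varphi):=\int\varphi\,d\rho$, and $|E|$ for the outer Lebesgue measure of $E\subset\R^d$.

As in \cite{GTT}, we work on $\Omb:=C(\R_+,\R^d)\times\R_+$, with canonical element $(B,T)$ and filtration $\Fbb=(\Fcb_t)_{t\ge0}$, where $\Fcb_t$ is generated by $B_u$ and $\{T\le u\}$, $u\le t$. Let $\Pcb$ be the set of probability measures $\Pb$ on $\Omb$ under which $B$ is an $\Fbb$-Brownian motion, with any initial law, and
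\[
\E^{\Pb}[T]<\infty,\qquad \E^{\Pb}[w(B_T)]<\infty .
\]
When $\Pb$ is given, stopping times refer to the usual augmentation of $\Fbb$. Set
\[
\Pcb_y:=\{\Pb\in\Pcb: B_0=y\ \mbox{a.s.}\},\qquad
\Rc(y):=\{\Pb\circ B_T^{-1}:\Pb\in\Pcb_y\}.
\]
Thus $\Rc(y)$ is the set of laws that can be reached by continuing from $y$.

We recall two standard facts. First, let $\Pb\in\Pcb$ and let $\theta\le T$ be a stopping time. Then
\begin{equation}\label{eq:wald}
\E^{\Pb}[B_T\,|\,\Fcb_\theta]=B_\theta,\qquad
\E^{\Pb}\big[|B_T-B_\theta|^2\,\big|\,\Fcb_\theta\big]=d\,\E^{\Pb}[T-\theta\,|\,\Fcb_\theta].
\end{equation}
As $w$ is convex, the variables $w(B_\theta)$, $\theta\le T$, are uniformly integrable. By the strong Markov property, the conditional law $\rho_\theta$ of $B_T$ given $\Fcb_\theta$ satisfies, almost surely,
\begin{equation}\label{eq:cond}
\rho_\theta\in\Rc(B_\theta),\qquad\mbox{and}\qquad \rho_\theta\ne\delta_{B_\theta}\ \mbox{on}\ \{\theta<T\}.
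\end{equation}
Second, for every $c<\infty$,
\begin{equation}\label{eq:compact}
\big\{\Pb\in\Pcb:\E^{\Pb}[w(B_T)]\le c\big\}\quad\mbox{is weakly compact.}
\end{equation}
Indeed, \eqref{eq:wald} bounds the expectations of $w(B_0)$ and $T$, which gives tightness. The moment bounds pass to the limit. So does the Brownian property, since it amounts to saying that, for every $t$, $B_{t+\cdot}-B_t$ is a Wiener process independent of $(B_{t\wedge\cdot},T\wedge t)$.

\subsection{The optimal Skorokhod embedding problem}

The reward is a continuous function $\xi:\R^d\times\R^d\to\R$, of class $C^2$ on $\{x\ne y\}$, such that
\begin{equation}\label{eq:growth}
|\xi(x,y)|\le C_0\big(w(x)+w(y)\big)
\end{equation}
for some constant $C_0$. Let $\Pcb(\mu,\nu):=\{\Pb\in\Pcb: B_0\sim\mu,\ B_T\sim\nu\}$. We always assume that this set is nonempty, so that $\mu(w)\le\nu(w)<\infty$. The optimal SEP is
\begin{equation}\label{eq:P}
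P(\mu,\nu):=\sup_{\Pb\in\Pcb(\mu,\nu)}\E^{\Pb}\big[\xi(B_0,B_T)\big].
\end{equation}

Consider a particle which started at $x$ and is now at $y$. If it continues according to $\rho\in\Rc(y)$ instead of stopping, it gains
\[
\Phi_{y,\rho}(x):=\int\xi(x,z)\,\rho(dz)-\xi(x,y).
\]
Informally, the monotonicity principle of \cite{BCH} says the following. If an optimizer lets this particle continue with $\rho$, and stops at $y$ a particle started at $x'$, then
\begin{equation}\label{eq:SG}
\Phi_{y,\rho}(x')\le\Phi_{y,\rho}(x).
\end{equation}
Our hypothesis concerns the functions $\Phi_{y,\rho}$.

\begin{Definition}\label{def:ND}
Let $j\in\{1,2\}$. The reward $\xi$ is \emph{regular of order $j$} if each $\Phi_{y,\rho}$ is of class $C^j$ on $\R^d\setminus\{y\}$ and, for every $c<\infty$, its derivatives of orders $1,\dots,j$ are continuous in $(x,y,\rho)$ on the set $\{x\ne y,\ \rho\in\Rc(y),\ \rho(w)\le c\}$. Here measures carry the weak topology.

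The reward is \emph{nondegenerate} if one of the following conditions holds.
\begin{itemize}
\item[(N1)] It is regular of order $1$ and, for all $y$ and $\rho\in\Rc(y)\setminus\{\delta_y\}$, the function $\Phi_{y,\rho}$ has no critical point in $\R^d\setminus\{y\}$.
\item[(N2)] It is regular of order $2$ and, for all $y$ and $\rho\in\Rc(y)\setminus\{\delta_y\}$, the Hessian of $\Phi_{y,\rho}$ has at least two positive eigenvalues at every critical point in $\R^d\setminus\{y\}$.
\end{itemize}
\end{Definition}

\begin{Remark}
The absence of critical points in (N1) is the stochastic twist condition of \cite{GKP}. For (N2) there is a simple sufficient condition. Suppose that $\xi$ is $C^4$, and that $\nabla_x\xi$ and $D_x^2\xi$ are $o(w(y))$ as $|y|\to\infty$, locally uniformly in $x$. Then $\xi$ is regular of order $2$. By It\^o's formula, (N2) holds as soon as the matrix $D^2_x\Delta_y\xi$ is everywhere positive definite on some fixed two-dimensional subspace.
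\end{Remark}

\subsection{The main results}

For a Borel set $R\subset\R^d\times\R^d$, let $\tau_R:=\inf\{t>0:(B_0,B_t)\in R\}$.

\begin{Theorem}\label{Th:main}
Assume that $\xi$ is nondegenerate and that $\mu$ is absolutely continuous. Then problem \eqref{eq:P} has a unique optimizer. Moreover, there is a Borel set $R\subset\R^d\times\R^d$ such that $\Pb\in\Pcb(\mu,\nu)$ is optimal if and only if
\begin{equation}\label{eq:barrier}
T=\tau_R\quad\Pb\mbox{-a.s. on }\{T>0\}.
\end{equation}
If $\mu$ and $\nu$ are mutually singular, then $T=\tau_R$ almost surely under the optimizer.
\end{Theorem}

\begin{Theorem}\label{Th:power}
Let $\alpha>0$ and $p=\max(2,\alpha)$. Assume that $\mu$ is absolutely continuous. The conclusions of Theorem \ref{Th:main} hold for the following problems.
\begin{itemize}
\item[{\rm(a)}] The minimization and the maximization of $\E|B_0-B_T|^\alpha$, if $\alpha\le1$ and $\alpha+d\ge3$.
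\item[{\rm(b)}] The minimization of $\E|B_0-B_T|^\alpha$, if $1<\alpha<2$ and $\alpha+d\ge5$.
\item[{\rm(c)}] The maximization of $\E|B_0-B_T|^\alpha$, if $\alpha>2$ and $\alpha+d\ge5$.
\end{itemize}
\end{Theorem}

\begin{Remark}
(i) For $\alpha=2$, or for $\mu=\delta_0$, every embedding is optimal. The restriction to $\{T>0\}$ in \eqref{eq:barrier} is needed: in the minimization with $\alpha\le1$, the common mass $\mu\wedge\nu$ does not move, see \cite{GKL}.

\noindent(ii) Theorem \ref{Th:power} goes beyond the twist condition. Let $\xi=|x-y|^4$, and let $\rho$ be the exit law of the unit ball from a point $y$ with $0<|y|<1$. By It\^o's formula, $\Phi_{y,\rho}$ is a quadratic polynomial with a critical point at $x=\frac{d}{d+2}\,y\ne y$.
\end{Remark}

The next example shows that ``two'' cannot be replaced by ``one'' in (N2). Read in dimension one, it also shows that the maximization of $\E|B_0-B_T|^4$ can have randomized optimizers on the line, whereas randomization after time zero is excluded for all $d\ge2$. Three-point optimal kernels for a quartic cost on the line already appear in \cite{BJ}.

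\begin{Example}\label{ex:one}
Let $\xi(x,y)=(x_1-y_1)^4$ and $p=4$. For $\rho\ne\delta_y$, the Hessian of $\Phi_{y,\rho}$ is a positive multiple of $e_1e_1^\top$. Let $X$ be the first coordinate of $B$, and $\tau$ its exit time from $(-1,1)$. For $X_0=s\in[-1,1]$, one has $\E[\tau]=1-s^2$ and $\E\int_0^\tau X_t\,dt=(s-s^3)/3$. Hence
\[
\E\big[(x_1-X_\tau)^4\big]-(x_1-s)^4=6\,\E\int_0^\tau(x_1-X_t)^2dt=6(1-s^2)(x_1-s/3)^2+k(s),
\]
where $k$ does not depend on $x_1$. Let $\mu$ be uniform on $(0,1/3)^d$. According to an independent fair coin, stop either at $\tau$ or at the exit time of $X$ from $(-1,3X_0)$, and let $\nu$ be the resulting law. By \eqref{eq:wald}, every element of $\Pcb(\mu,\nu)$ satisfies $T\le\tau$, so that
\[
\E\big[(X_0-X_T)^4\big]=\E\big[(X_0-X_\tau)^4\big]-\E[k(X_T)]-6\,\E\big[(1-X_T^2)(X_0-X_T/3)^2\big].
\]
The first two terms on the right depend only on $\mu$ and $\nu$, and the last one vanishes for our rule. This rule is therefore optimal. It has $T>0$, and $T$ is not a function of $B$.
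\end{Example}

\section{Proof of the main results}
\label{sec:proof}

\subsection{A heuristic proof}

This subsection only explains the idea and is not used later. Suppose that the constraint $B_T\sim\nu$ has a Lagrange multiplier $\lambda$. Each particle then solves a free optimal stopping problem with reward $\xi(x,\cdot)-\lambda$, where $x$ is its starting point. Let $F(x,y)\ge0$ be the value at $y$ of the option to continue, and suppose that $F$ is smooth.

The optimal rule is the hitting time of $\{F=0\}$, unless the particle meets a \emph{tie}. This is a point $(x,y)$ where $F(x,y)=0$ and some $\rho\ne\delta_y$ is optimal as well. Since $\rho$ is available to every other particle at $y$, a tie satisfies
\[
F(x',y)\ge\Phi_{y,\rho}(x')-\Phi_{y,\rho}(x)\quad\mbox{for all }x',
\]
with equality at $x'=x$. As $\nabla F=0$ there, $x$ is a critical point of $\Phi_{y,\rho}$, and (N1) excludes ties. Under (N2), the Hessian of $F$ has rank at least two at every tie. The ties then lie in submanifolds of codimension two of $\R^d\times\R^d$. For almost every $x$, their section has codimension two in $\R^d$, and Brownian motion avoids it.

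In general there is no multiplier and $F$ is not smooth. Inequality \eqref{eq:SG} does not help directly either: it controls the set of ties for fixed $y$, whereas we need its sections for fixed $x$ to be polar. We therefore replace the dimension count by a capacity estimate which is uniform in $\lambda$.

\subsection{The dual problem}

Let $\Lambda$ be the set of continuous functions $\lambda:\R^d\to\R$ such that $(C_0+1)w-c\le\lambda\le cw$ for some constant $c$. For $\lambda\in\Lambda$, define
\[
h^\lambda(x,y):=\xi(x,y)-\lambda(y),\qquad
J^\lambda(x,y):=\sup_{\rho\in\Rc(y)}\int h^\lambda(x,z)\,\rho(dz),
\]
and
\[
F^\lambda(x,y):=J^\lambda(x,y)-h^\lambda(x,y)=\sup_{\rho\in\Rc(y)}\big\{\Phi_{y,\rho}(x)-\rho(\lambda)+\lambda(y)\big\}\ \ge0 .
\]
The next two lemmas are of a standard type, see \cite{BCH,GKP}. We prove them since our marginals may have unbounded support.

\begin{Lemma}\label{lem:value}
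Let $\lambda\in\Lambda$.

\noindent{\rm(i)} The function $J^\lambda$ is continuous. The supremum is attained by the law of $B_T$ under some $\Pb_{x,y}\in\Pcb_y$, which can be chosen Borel in $(x,y)$. Both $|J^\lambda(x,y)|$ and $\E^{\Pb_{x,y}}[w(B_T)]$ are bounded by a constant times $w(x)+w(y)$.

\noindent{\rm(ii)} For every $x$, the function $J^\lambda(x,\cdot)$ is superharmonic, and it is harmonic on $\{F^\lambda(x,\cdot)>0\}$. For every $\Pb\in\Pcb$ and every stopping time $\theta\le T$,
\begin{equation}\label{eq:super}
\E^{\Pb}\big[J^\lambda(B_0,B_\theta)\big]\le\E^{\Pb}\big[J^\lambda(B_0,B_0)\big].
\end{equation}
\end{Lemma}

\begin{proof}
We omit the superscript $\lambda$.

\step{i} By \eqref{eq:growth}, for some constant $c$,
\[
-c\big(w(x)+w(y)\big)\le h(x,y)\le C_0w(x)-w(y)+c .
\]
This gives the bound on $J$, and the moment bound for any $\Pb\in\Pcb_y$ which does at least as well as $T=0$. The map $(x,\Pb)\mapsto\E^{\Pb}[h(x,B_T)]$ is upper semicontinuous. By \eqref{eq:compact}, the supremum is attained and $J$ is upper semicontinuous. If $\rho\in\Rc(y)$, its translate by $y'-y$ belongs to $\Rc(y')$. Hence $J$ is lower semicontinuous, by dominated convergence. The optimizers form a correspondence with closed graph and locally relatively compact range, so it has a Borel selection.

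\step{ii} Start from $y$, run until the exit from a ball centered at $y$, and continue with the selection of (i). This shows that $J(x,\cdot)$ is superharmonic. Given $B_0$, the process $J(B_0,B_{t\wedge T})$ is thus a local supermartingale. It is of class (D) by (i) and the uniform integrability of the variables $w(B_\theta)$, and \eqref{eq:super} follows.

Suppose now that $F(x,\cdot)>0$ on a closed ball centered at $y$. Let $\sigma$ be the exit time of this ball, and $\theta:=\sigma\wedge T$. Under $\Pb_{x,y}$, by \eqref{eq:cond} and the supermartingale property,
\[
J(x,y)=\E[h(x,B_T)]\le\E[J(x,B_\theta)]\le J(x,y).
\]
Equality forces $F(x,B_T)=0$ on $\{\theta=T\}$, so $\theta=\sigma$ almost surely. Therefore $J(x,y)$ equals the spherical mean of $J(x,\cdot)$.
\end{proof}

\begin{Lemma}\label{lem:dual}
Problem \eqref{eq:P} has an optimizer, and there are $\lambda_n\in\Lambda$, $n\ge1$, such that
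\begin{equation}\label{eq:gap}
\nu(\lambda_n)+\int J^{\lambda_n}(x,x)\,\mu(dx)\le P(\mu,\nu)+4^{-n}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\lambda_0:=(C_0+1)w$. On the convex set of $\Pb\in\Pcb$ with $B_0\sim\mu$, consider the affine functional $I(\Pb):=\E^{\Pb}[h^{\lambda_0}(B_0,B_T)]$. Since $h^{\lambda_0}(x,y)-C_0w(x)\le-w(y)$, it is upper semicontinuous, and its superlevel sets are compact by \eqref{eq:compact}. In particular \eqref{eq:P} has an optimizer.

For a finite signed measure $\nu'$, let $V(\nu')$ be the supremum of $I$ over $\Pcb(\mu,\nu')$, with $\sup\emptyset=-\infty$. Then $V$ is concave and has weakly compact superlevel sets. By the Fenchel--Moreau theorem,
\[
P(\mu,\nu)-\nu(\lambda_0)=V(\nu)=\inf_{\varphi\in C_b}\Big\{\nu(\varphi)+\sup_{\nu'}\big(V(\nu')-\nu'(\varphi)\big)\Big\}.
\]
Set $\lambda=\lambda_0+\varphi\in\Lambda$. The measure $\int\Pb_{x,x}\,\mu(dx)$ built from Lemma \ref{lem:value} belongs to $\Pcb$. It shows that the inner supremum is at least $\int J^\lambda(x,x)\,\mu(dx)$.
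\end{proof}

\subsection{Technical results}
\label{sec:tech}

In this subsection $\xi$ is nondegenerate. We fix a closed cube $L\subset\R^d$, an open ball $Q$ with $\overline Q\cap L=\emptyset$, and two numbers $\eps,\delta\in(0,1]$. The letter $C$ denotes constants which may depend on these data, but never on the function $\lambda$ or the number $\eta$ appearing below.

To measure the size of a continuation, set
\[
b(y):=(1+|y|^2)^{1/2},\qquad \zeta:=b-\eps w,\qquad m(y,\rho):=\rho(\zeta)-\zeta(y),
\]
and
\[
\Kc:=\big\{(y,\rho):y\in\overline Q,\ \rho\in\Rc(y),\ m(y,\rho)\ge\delta\big\}.
\]
Since $\zeta\le C-\eps w/2$, the function $m$ is upper semicontinuous, and there is a constant $M>0$ such that $m(y,\rho)\le M$ for all $y\in\overline Q$. Moreover $\rho(w)$ is bounded on $\Kc$. So $\Kc$ is compact by \eqref{eq:compact}, and clearly $\rho\ne\delta_y$ on $\Kc$.

We start with a bound on the sets which satisfy \eqref{eq:SG} up to an error $\eta$. This is the only place where nondegeneracy is used.

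\begin{Lemma}\label{lem:SG}
Let $y\in\overline Q$, $\eta>0$ and $E\subset L$. Suppose that for every $x\in E$ there is $\rho_x$ such that $(y,\rho_x)\in\Kc$ and
\[
\Phi_{y,\rho_x}(x')\le\Phi_{y,\rho_x}(x)+\eta\quad\mbox{for all }x'\in E .
\]
Then $|E|\le C\eta$, where $C$ does not depend on $y$, $\eta$ or $E$.
\end{Lemma}

\begin{proof}
By nondegeneracy and compactness, $L\times\Kc$ is covered by finitely many products $O_i\times\Uc_i$ with the following properties. The set $O_i$ is a closed ball disjoint from $\overline Q$, the set $\Uc_i$ is contained in $\Kc$, and for some $c>0$ each index $i$ is of one of two types:
\begin{itemize}
\item there is a unit vector $e_i$ such that $e_i\cdot\nabla\Phi_{y',\rho}\ge c$ on $O_i$, for all $(y',\rho)\in\Uc_i$;
\item there is a two-dimensional subspace $\Pi_i$ such that $e^\top D^2\Phi_{y',\rho}\,e\ge2c$ on $O_i$, for all unit vectors $e\in\Pi_i$ and all $(y',\rho)\in\Uc_i$.
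\end{itemize}
Let $E_i:=\{x\in E\cap O_i:(y,\rho_x)\in\Uc_i\}$, so that $E=\bigcup_iE_i$. If $E_i\ne\emptyset$, define
\[
g_i(z):=\sup_{x\in E_i}\big\{\Phi_{y,\rho_x}(z)-\Phi_{y,\rho_x}(x)\big\},\qquad z\in O_i .
\]
The gradients are bounded on $O_i\times\Kc$, so $g_i$ is Lipschitz. By hypothesis, $E_i$ is contained in the closed set $A_i:=\{0\le g_i\le\eta\}$.

For the first type, $g_i(z+te_i)\ge g_i(z)+ct$ when $t\ge0$ and both points are in $O_i$. So $A_i$ meets each line parallel to $e_i$ in a set of length at most $\eta/c$.

For the second type, let $D$ be the intersection of $O_i$ with a plane parallel to $\Pi_i$. Then $g_i-c|\cdot|^2$ is convex on $D$. Let $z_0$ minimize $g_i$ on $D$. Along each ray of $D$ issued from $z_0$, the function $r\mapsto g_i(z_0+re)-cr^2$ is convex with nonnegative right derivative at $0$, hence nondecreasing. If two radii $r<r'$ give points of $A_i$, it follows that $r'^2-r^2\le\eta/c$. In polar coordinates, the area of $A_i\cap D$ is therefore at most $\pi\eta/c$.

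In both cases, Fubini's theorem gives $|A_i|\le C\eta$.
\end{proof}

We next build a function which detects ties, by offering a small bonus for continuing. Given $\lambda\in\Lambda$ and $r\ge0$, one has $\lambda-r\zeta\in\Lambda$, and we set
\[
F_r(x,y):=F^{\lambda-r\zeta}(x,y)=\sup_{\rho\in\Rc(y)}\big\{\Phi_{y,\rho}(x)-\rho(\lambda)+\lambda(y)+r\,m(y,\rho)\big\}.
\]
For $\eta\in(0,1]$, define the continuous functions
\begin{equation}\label{eq:v}
f(y):=\min_{x\in L}F_0(x,y),\qquad H:=F_\eta-2F_0+f,\qquad v:=\Big(\frac H\eta-\delta\Big)^+\quad\mbox{on }L\times Q .
\end{equation}
At a tie with continuation $\rho$, one has $F_0=f=0$ and $F_\eta\ge\eta\,m(y,\rho)$. Thus $v\ge m(y,\rho)-\delta$ there, however small $\eta$ is. The following estimate is the core of the paper.

\begin{Proposition}\label{prop:energy}
For every $\chi\in C_c^\infty(Q)$ there is a constant $C$ such that, for all $\lambda\in\Lambda$ and $\eta\in(0,1]$,
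\[
\int_L\big\|\chi v(x,\cdot)\big\|_{L^2}^2\,dx\le C\eta
\qquad\mbox{and}\qquad
\int_L\big\|\nabla\big(\chi v(x,\cdot)\big)\big\|_{L^2}^2\,dx\le C .
\]
\end{Proposition}

\begin{proof}
(i) We first study the set $\{v>0\}$. Let $v(x,y)>0$, and let $\rho$ attain $F_\eta(x,y)$. As $\rho$ is a competitor in $F_0(x',y)$, we have
\begin{equation}\label{eq:compet}
F_0(x',y)\ge F_\eta(x,y)-\eta\,m(y,\rho)+\Phi_{y,\rho}(x')-\Phi_{y,\rho}(x)\quad\mbox{for all }x' .
\end{equation}
Taking $x'=x$ gives
\[
\eta\delta<H(x,y)\le\eta\,m(y,\rho)-\big(F_0(x,y)-f(y)\big).
\]
Since $F_0(x,y)\ge f(y)\ge0$, we deduce that
\begin{equation}\label{eq:support}
(y,\rho)\in\Kc,\qquad v(x,y)\le M,\qquad F_0(x,y)\le f(y)+M\eta,\qquad F_\eta(x,y)>f(y).
\end{equation}
If also $v(x',y)>0$, then \eqref{eq:compet} and \eqref{eq:support} yield $\Phi_{y,\rho}(x')\le\Phi_{y,\rho}(x)+2M\eta$. By Lemma \ref{lem:SG},
\begin{equation}\label{eq:section}
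\big|\{x\in L:v(x,y)>0\}\big|\le C\eta\quad\mbox{for every }y\in Q .
\end{equation}
Together with $v\le M$, this proves the first estimate.

\step{ii} We next bound $\Delta_yH$ from below by a measure which does not depend on $x$. Let $K:=\max(1,4C_0/\eps)$, and choose $C_1$ such that $|\Delta_y\xi|+K|\Delta\zeta|\le C_1$ on $L\times\overline Q$. For $x\in L$ and $r\in[0,K]$,
\[
F_r(x,\cdot)-\lambda=J^{\lambda-r\zeta}(x,\cdot)-\xi(x,\cdot)-r\zeta .
\]
By Lemma \ref{lem:value} (ii), in the sense of distributions,
\begin{equation}\label{eq:lap}
\Delta\big(F_r(x,\cdot)-\lambda\big)\le C_1\ \mbox{ on }Q,\qquad
\Delta\big(F_r(x,\cdot)-\lambda\big)\ge-C_1\ \mbox{ on }Q\cap\{F_r(x,\cdot)>0\}.
\end{equation}
A continuous infimum of superharmonic functions is superharmonic, so $\Delta(f-\lambda)\le C_1$ on $Q$. Therefore
\[
\kappa:=4C_1\,dy-\Delta(f-\lambda)
\]
is a positive Radon measure on $Q$. Now write $H=(F_\eta-\lambda)-2(F_0-\lambda)+(f-\lambda)$. By \eqref{eq:support}, $F_\eta>0$ on $\{v>0\}$. Hence \eqref{eq:lap} gives, for every $x\in L$,
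\begin{equation}\label{eq:lapH}
\Delta H(x,\cdot)\ge-\kappa\quad\mbox{on the open set }\{v(x,\cdot)>0\}.
\end{equation}

\step{iii} The total mass of $\kappa$ is not bounded uniformly in $\lambda$, but we now show that the relevant part is. Define the continuous function and the open set
\[
u(y):=\max_{x\in L}F_K(x,y),\qquad W:=\{y\in Q:u(y)>f(y)\}.
\]
If $v(x,y)>0$ and $\rho$ is as in (i), then $F_K(x,y)\ge F_\eta(x,y)+(K-\eta)m(y,\rho)>f(y)$. Thus
\begin{equation}\label{eq:W}
\{v(x,\cdot)>0\}\subset W\quad\mbox{for every }x\in L .
\end{equation}
For $x,x'\in L$, $y\in Q$ and $\rho\in\Rc(y)$, the growth bound \eqref{eq:growth} and the choice of $K$ give
\[
\Phi_{y,\rho}(x)-\Phi_{y,\rho}(x')+K\,m(y,\rho)\le C+\big(2C_0-K\eps/2\big)\rho(w)\le C .
\]
Hence $F_K(x,y)\le F_0(x',y)+C$, and so $u-f\le C$ on $Q$.

Let $y_0\in W$, and choose $x\in L$ with $F_K(x,y_0)=u(y_0)>0$. The function $F_K(x,\cdot)-\lambda$ touches $u-\lambda$ from below at $y_0$, and its Laplacian is at least $-C_1$ near $y_0$ by \eqref{eq:lap}. So $u-\lambda+C_1|\cdot|^2/(2d)$ satisfies the submean inequality on small spheres around each point of $W$, and is subharmonic on $W$. It follows that
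\[
G:=(u-f)^++\frac{5C_1}{2d}|\cdot|^2
\qquad\mbox{satisfies}\qquad
\Delta G\ge-C_1-\Delta(f-\lambda)+5C_1=\kappa\quad\mbox{on }W .
\]
At a point of $Q\setminus W$, the function $(u-f)^+$ takes its minimal value $0$, so $G$ satisfies the submean inequality there too. Consequently $G$ is subharmonic on $Q$, with $\Delta G\ge\1_W\kappa$. As $0\le G\le C$, we obtain
\begin{equation}\label{eq:mass}
\int_W\chi^2\,d\kappa\le\int G\,\Delta(\chi^2)\,dy\le C .
\end{equation}

\step{iv} Fix $x\in L$, and write $H$ and $v$ for $H(x,\cdot)$ and $v(x,\cdot)$. By (ii), $H$ is a linear combination of continuous superharmonic functions on $Q$ and a smooth function. So $H\in H^1_{\rm loc}(Q)$, and $\Delta H$ is a Radon measure. The function $\chi^2v$ is continuous, compactly supported and in $H^1$. By mollification, it can be used as a test function for $\Delta H$. Moreover $\nabla H=\eta\nabla v$ a.e. on $\{v>0\}$, and $\nabla(\chi^2v)=0$ a.e. on $\{v=0\}$. Using \eqref{eq:lapH} and $v\le M$, we get
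\begin{align*}
\int|\nabla(\chi v)|^2dy-\int v^2|\nabla\chi|^2dy
&=\frac1\eta\int\nabla(\chi^2v)\cdot\nabla H\,dy\\
&=-\frac1\eta\int\chi^2v\,d(\Delta H)\ \le\ \frac M\eta\int\chi^2\1_{\{v>0\}}\,d\kappa .
\end{align*}
We integrate over $x\in L$. Since $\kappa$ does not depend on $x$, Fubini's theorem, \eqref{eq:W}, \eqref{eq:section} and \eqref{eq:mass} give
\[
\int_L\big\|\nabla\big(\chi v(x,\cdot)\big)\big\|_{L^2}^2\,dx
\le C+\frac M\eta\int_W\chi^2(y)\,\big|\{x\in L:v(x,y)>0\}\big|\,\kappa(dy)\le C .\qedhere
\]
\end{proof}

A Borel set is \emph{polar} if Brownian motion, from any starting point, almost surely does not visit it at a positive time. Points are polar since $d\ge2$. We use the classical fact that sets of zero capacity are polar, see \cite[Chapter 4]{FOT}. Here the capacity of an open set is the infimum of $\|\varphi\|^2_{H^1(\R^d)}$ over the functions $\varphi\ge1$ a.e. on it, and it is extended to all sets as an outer capacity.

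\begin{Proposition}\label{prop:polar}
Let $(\lambda_n)_{n\ge1}\subset\Lambda$, and let $v_n$ be the function \eqref{eq:v} associated with $\lambda=\lambda_n$ and $\eta=2^{-n}$. Then, for Lebesgue almost every $x\in L$, the set $\{y\in Q:\liminf_nv_n(x,y)>0\}$ is polar.
\end{Proposition}

\begin{proof}
Fix a nonnegative $\chi\in C_c^\infty(Q)$. By Proposition \ref{prop:energy} and Fatou's lemma, almost every $x\in L$ satisfies
\[
\sum_n\|\chi v_n(x,\cdot)\|_{L^2}^2<\infty,\qquad
\liminf_n\big\|\nabla\big(\chi v_n(x,\cdot)\big)\big\|_{L^2}<\infty .
\]
For such $x$, a subsequence of $\chi v_n(x,\cdot)$ converges weakly to $0$ in $H^1(\R^d)$. By Mazur's lemma, for each $j$ there is a finite convex combination $\varphi_j$ of the functions $\chi v_n(x,\cdot)$, $n\ge j$, with $\|\varphi_j\|_{H^1}^2\le8^{-j}$. The open set $\{\varphi_j>2^{-j}\}$ has capacity at most $2^{-j}$. So $\varphi_j\to0$ outside a set of zero capacity. Since $\liminf_n\chi v_n(x,\cdot)\le\liminf_j\varphi_j$, we conclude by using countably many functions $\chi$ whose positivity sets cover $Q$.
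\end{proof}

\subsection{Proof of Theorems \ref{Th:main} and \ref{Th:power}}

\noindent{\bf Proof of Theorem \ref{Th:main}.}
(i) Let $(\lambda_n)$ be given by Lemma \ref{lem:dual}. We define the barrier by
\[
R:=\big\{(x,y):2^nF^{\lambda_n}(x,y)\to0\mbox{ as }n\to\infty\big\}.
\]
This is a Borel set. Next, let $N$ be the union of the diagonal and of the sets
\[
\{(x,y)\in L\times Q:\liminf_nv_n(x,y)>0\}
\]
from Proposition \ref{prop:polar}, over all choices of $(L,Q,\eps,\delta)$ with rational parameters. Then $N$ is Borel, and its section at $x$ is polar for almost every $x$. As $\mu$ is absolutely continuous, every $\Pb\in\Pcb(\mu,\nu)$ satisfies
\begin{equation}\label{eq:avoid}
\Pb\big[(B_0,B_t)\in N\mbox{ for some }t>0\big]=0 .
\end{equation}

\step{ii} Let $\Pb$ be an optimizer and $\theta\le T$ a stopping time. With $\rho_\theta$ as in \eqref{eq:cond}, set
\[
\gamma_n:=J^{\lambda_n}(B_0,B_\theta)-\int h^{\lambda_n}(B_0,z)\,\rho_\theta(dz)\ \ge0 .
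\]
By \eqref{eq:super} and \eqref{eq:gap},
\[
\E^{\Pb}[\gamma_n]\le\int J^{\lambda_n}(x,x)\,\mu(dx)-P(\mu,\nu)+\nu(\lambda_n)\le4^{-n}.
\]
Hence $2^n\gamma_n\to0$ almost surely. For $\theta=T$ we have $\gamma_n=F^{\lambda_n}(B_0,B_T)$, so that
\begin{equation}\label{eq:stop}
(B_0,B_T)\in R\quad\Pb\mbox{-a.s.}
\end{equation}

Return to a general $\theta$, and consider the event $\{0<\theta<T,\ (B_0,B_\theta)\in R\}$. Outside a null set, fix a point of this event, and write $x=B_0$, $y=B_\theta$ and $\rho=\rho_\theta$. Then $x\ne y$ by \eqref{eq:avoid}. The measure $\rho$ has barycenter $y$ and differs from $\delta_y$. Since $b$ is strictly convex, $\rho(b)>b(y)$. We can thus choose rational data $(L,Q,\eps,\delta)$ with $x\in L$, $y\in Q$ and $m(y,\rho)>\delta$. Using $\rho$ as a competitor gives
\[
F^{\lambda_n-2^{-n}\zeta}(x,y)\ge F^{\lambda_n}(x,y)-\gamma_n+2^{-n}m(y,\rho).
\]
As the function $f$ in \eqref{eq:v} is nonnegative, it follows that
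\[
v_n(x,y)\ge m(y,\rho)-\delta-2^n\big(F^{\lambda_n}(x,y)+\gamma_n\big)\longrightarrow m(y,\rho)-\delta>0 .
\]
So $(B_0,B_\theta)\in N$. By \eqref{eq:avoid}, we have proved that
\begin{equation}\label{eq:go}
\Pb\big[0<\theta<T,\ (B_0,B_\theta)\in R\big]=0\quad\mbox{for every stopping time }\theta\le T .
\end{equation}

\step{iii} The set $\{(t,\bar\omega):0<t<T,\ (B_0,B_t)\in R\}$ is optional. Suppose that its projection on $\Omb$ has positive probability. By the optional cross-section theorem \cite[Theorem IV.84]{DM}, it then contains the graph of a stopping time $\sigma$ with $\Pb[\sigma<\infty]>0$, and $\theta=\sigma\wedge T$ contradicts \eqref{eq:go}. Hence $T\le\tau_R$ almost surely. By \eqref{eq:stop}, $\tau_R\le T$ on $\{T>0\}$. So every optimizer satisfies \eqref{eq:barrier}.

\step{iv} An optimizer exists by Lemma \ref{lem:dual}. It remains to show that at most one element of $\Pcb(\mu,\nu)$ satisfies \eqref{eq:barrier}. Let $\Pb$ be such an element, and $a(x):=\Pb[T>0\,|\,B_0=x]$. Since $\{T>0\}\in\Fcb_0$ and $B-B_0$ is independent of $\Fcb_0$, the measure $\Pb$ is determined by $a$. Moreover, for $a\mu$-almost every $x$, the time $\tau_R$ is positive and integrable for Brownian motion started at $x$. Denoting by $k(x,\cdot)$ the law of $B_{\tau_R}$ for this Brownian motion, we have
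\begin{equation}\label{eq:nu}
\nu=(1-a)\mu+(a\mu)k .
\end{equation}
Let $a'$ correspond to a second such element, and set $\pi:=(a-a')\mu$. Then $\pi=\pi k$ by \eqref{eq:nu}, so the total variation measure satisfies $|\pi|\le|\pi|k$. The two sides have the same mass, hence $|\pi|=|\pi|k$. But $|\pi|\le\mu$ has a finite second moment, and $\int|y|^2k(x,dy)>|x|^2$ for $|\pi|$-almost every $x$ by \eqref{eq:wald}. Therefore $\pi=0$.

Finally, \eqref{eq:nu} shows that $(1-a)\mu\le\mu\wedge\nu$. If $\mu$ and $\nu$ are mutually singular, then $T>0$ almost surely. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{Th:power}.}
Let $\Phi_{y,\rho}$ be the gain associated with $|x-y|^\alpha$. We show that the rewards $\pm|x-y|^\alpha$ satisfy (N1) in case (a), and that ${\rm sign}(\alpha-2)|x-y|^\alpha$ satisfies (N2) in cases (b) and (c). Condition \eqref{eq:growth} is clear.

\step{i} We first check regularity, of order $j=1$ in case (a) and $j=2$ otherwise. Let $\rho\in\Rc(y)$ and $x\ne y$. Then $\rho(\{x\})=0$, as points are polar. If $d\ge3$, the function $|x-\cdot|^{2-d}$ is positive and superharmonic, so
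\begin{equation}\label{eq:newton}
\int|x-z|^{2-d}\rho(dz)\le|x-y|^{2-d}.
\end{equation}
For $1\le i\le j$, the derivatives of order $i$ of $x\mapsto|x-z|^\alpha$ are continuous on $\{x\ne z\}$ and bounded by $C|x-z|^{\alpha-i}$. In all our cases $\alpha-i<p$, and either $\alpha-i\ge0$, or $d\ge3$ and $\alpha-i>2-d$. These derivatives are thus uniformly integrable with respect to $\rho$, when $(x,y)$ stays in a compact subset of $\{x\ne y\}$ and $\rho(w)$ stays bounded. Their integrals against $\rho$ are therefore continuous in $(x,y,\rho)$. By Fubini's theorem, they are the distributional derivatives of $\int|\cdot-z|^\alpha\rho(dz)$ on $\R^d\setminus\{y\}$. Regularity follows.

From now on $x\ne y$, and $\rho\ne\delta_y$ is the law of $B_T$ under some $\Pb\in\Pcb_y$. In particular $\E[T]>0$.

\step{ii} In case (a), let $e:=(x-y)/|x-y|$. Then
\begin{align*}
\frac1\alpha\,e\cdot\nabla\Phi_{y,\rho}(x)
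&=\int|x-z|^{\alpha-2}\,e\cdot(x-z)\,\rho(dz)-|x-y|^{\alpha-1}\\
&\le\int|x-z|^{\alpha-1}\rho(dz)-|x-y|^{\alpha-1}\ \le\ 0 .
\end{align*}
The last inequality is trivial if $\alpha=1$. Otherwise $d\ge3$, and it follows from \eqref{eq:newton} and Jensen's inequality, because $0<(1-\alpha)/(d-2)<1$. The first inequality is strict unless $\rho$ is carried by the line through $x$ and $y$. This is impossible, since $\E[(e'\cdot(B_T-y))^2]=\E[T]>0$ for any unit vector $e'\perp e$. Hence $\nabla\Phi_{y,\rho}(x)\ne0$.

\step{iii} In cases (b) and (c), set $\beta:=\alpha-2$, $Z_t:=x-B_t$ and $U_t:=Z_t/|Z_t|$. The process $Z$ never vanishes. The process $|Z_{t\wedge T}|^\beta$ is of class (D). For $\beta>0$, it is dominated by a multiple of $w(B_{t\wedge T})$. For $\beta<0$, this follows from \eqref{eq:newton} applied to the laws of $B_\theta$, $\theta\le T$, since $|\beta|<1<d-2$.

We have $\Delta|z|^\beta=\beta(\beta+d-2)|z|^{\beta-2}$, with a nonzero coefficient. By It\^o's formula, localization and monotone convergence,
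\[
M_0:=\E\int_0^T|Z_t|^{\beta-2}dt\ \in(0,\infty).
\]
We may therefore apply It\^o's formula to the entries of $D^2|z|^\alpha$ and take expectations. With $c_\alpha:=\alpha(\alpha+d-2)/2>0$,
\[
\tfrac12\Delta\big(D^2|z|^\alpha\big)=c_\alpha D^2|z|^\beta=c_\alpha\beta\,|z|^{\beta-2}\Big(I_d-(4-\alpha)\frac{zz^\top}{|z|^2}\Big).
\]
We obtain
\[
D^2\Phi_{y,\rho}(x)=c_\alpha\beta M_0\big(I_d-(4-\alpha)\Theta\big),
\qquad\mbox{where}\quad
\Theta:=\frac1{M_0}\E\int_0^T|Z_t|^{\beta-2}\,U_tU_t^\top dt .
\]
For the reward ${\rm sign}(\beta)|x-y|^\alpha$, the Hessian of the gain is thus a positive multiple of $I_d-(4-\alpha)\Theta$.

The symmetric matrix $\Theta$ has trace one. It is positive definite, because Brownian motion spends zero time in any hyperplane. So its eigenvalues lie in $(0,1)$ and sum to one. Let $\ell$ be the number of nonpositive eigenvalues of $I_d-(4-\alpha)\Theta$. If $\alpha\ge3$, then $\ell=0$. If $\alpha<3$, each of them comes from an eigenvalue of $\Theta$ which is at least $1/(4-\alpha)$, so $\ell\le4-\alpha$. This gives $\ell\le1$ for $2<\alpha<3$, and $\ell\le2$ for $1<\alpha<2$. In each case, the assumption $\alpha+d\ge5$ implies $d-\ell\ge2$. Hence (N2) holds, and Theorem \ref{Th:main} applies. \qed

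\begin{Remark}
(i) The use of a minimizing sequence of the dual problem, followed by the optional cross-section theorem, is borrowed from the proof of the monotonicity principle in \cite{GTT}. Passing to an infimum over starting points, to obtain a function which is superharmonic up to a smooth term, is a local version of the normalization used for dual attainment in \cite{GKP}. The twist property of $|x-y|$ is also in \cite{GKP}, where the observation is credited to T.~Lim. The new ingredients are Lemma \ref{lem:SG} and Proposition \ref{prop:energy}, which turn a measure bound in the starting point into a capacity bound in the current position.

\noindent(ii) Condition (N2) is not symmetric under a change of sign of $\xi$. For the minimization of $\E|B_0-B_T|^\alpha$ with $\alpha\ge3$, step (iii) above shows that the Hessian of the gain is negative definite. Our method then gives no information, and we do not know whether the conclusion of Theorem \ref{Th:main} holds.
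\end{Remark}

\end{document}
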